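# Concavity and uniqueness for Finsler $p$-Laplace equations without subhomogeneity or strict convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mosconi, Riey and Squassina proved, under four hypotheses, that a transform $\varphi(u)$ of a nonnegative minimiser of $\int_\Omega \frac1pH(Du)-F(u)$ is concave when $\Omega$ is convex. We show that one of these hypotheses, the convexity of $F/F'$, suffices, and that it cannot be dropped. We also prove uniqueness, and we extend the result to strict local minimisers and to all solutions of nonpositive energy. In particular, we answer their question on crystalline energies: on a convex domain the first eigenvalue is simple, and the eigenfunction is log-concave, for every anisotropy.

## 1. Introduction

Let $N\ge2$, $1<p<\infty$ and $p'=p/(p-1)$. A *domain* is a nonempty bounded convex open subset of $\mathbb R^N$. Throughout, $H:\mathbb R^N\to[0,\infty)$ is convex, positively $p$-homogeneous, and vanishes only at $0$. It need not be even, differentiable or strictly convex.

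For a domain $\Omega$ and a continuous function $f$, put $F(t)=\int_0^tf$, let $\varphi$ be a primitive of $F^{-1/p}$, and set
$$J(w)=\int_\Omega \frac1pH(Dw)-F(w),\qquad \lambda_1=\min\Big\{\frac{\int_\Omega H(Dw)}{\int_\Omega w^p}:\ 0\le w\in W^{1,p}_0(\Omega),\ w\not\equiv0\Big\}.$$
The minimisers of the quotient are the *first eigenfunctions*. We call $f$ *resonant* if $f(t)=\lambda_1t^{p-1}$ for all small $t>0$.

### Known results

The subject goes back to Makar-Limanov [ML], Brascamp–Lieb [BL], Korevaar [Ko], Kennington [Ke] and Sakaguchi [Sak]. The transform $\varphi$ comes from Borrelli–Mosconi–Squassina [BMS]. To my knowledge, the best result for general $H$ and $f$ is the following. Assume that, for some $M_f\in(0,\infty]$,
$$f\in C([0,\infty)),\qquad f>0\text{ on }(0,M_f),\qquad f\le0\text{ on }[M_f,\infty).\tag{1.1}$$
(In [MRS] the last condition appears in Lemma 3.1.)

**Theorem** (Mosconi–Riey–Squassina [MRS, Theorem 1.1]). *Suppose that*

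1. *$F/f$ is convex on $(0,M_f)$;*
2. *$F^{1/p}$ is concave on $(0,M_f)$;*
3. *$H$ is strictly convex, or $t\mapsto F(t^{1/p})$ is strictly concave;*
4. *$f$ is Hölder continuous on $(0,M_f]$.*

*Then $\varphi(u)$ is concave for every nontrivial nonnegative minimiser $u$ of $J$.*

Hypothesis 2 makes $f$ *subhomogeneous*, meaning that $f(t)/t^{p-1}$ is nonincreasing. It supplies the monotonicity needed in the concavity maximum principle. Together with hypothesis 3, it also gives the uniqueness [Mo] on which the approximation argument of [MRS] rests.

For $H$ not strictly convex, such as $H(\xi)=|\xi|_\infty^2$, [MRS] leaves open whether first eigenfunctions are log-concave and whether $\lambda_1$ is simple. The authors remark that simplicity "may well be false for some convex $\Omega$".

Without subhomogeneity, concavity results are known for particular reactions of Lane–Emden or logarithmic type with Euclidean operators [Lin, LV, GS, GMS, BCDT]. These concern unstable solutions and are complementary to ours. For general $f$, superlevel sets need not be convex [HNS], even for strictly stable solutions [Z1]. See [Z2] for a survey.

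### New results

We remove hypotheses 2, 3 and 4.

**Theorem A.** *Assume (1.1) and that $F/f$ is convex on $(0,M_f)$. Let $u\not\equiv0$ minimise $J$ among nonnegative functions in $W_0^{1,p}(\Omega)$, with $J(u)$ finite. Then $u$ is Lipschitz on $\overline\Omega$, $0<u\le M_f$ in $\Omega$, and $\varphi(u)$ is concave. If $f$ is not resonant, $u$ is the only nontrivial minimiser. If $f$ is resonant, $u$ is a first eigenfunction.*

**Theorem B.** *For every $H$ and every domain $\Omega$, all first eigenfunctions are proportional and log-concave.*

Theorem A follows from a more general statement. For a domain $U$, $w\in W^{1,p}_0(U)$ and $h\in L^\infty(U)$, write $-\Delta_Hw=h$ if $w$ minimises
$$\zeta\mapsto\int_U\frac1pH(D\zeta)-h\zeta\qquad\text{on }W_0^{1,p}(U).\tag{1.2}$$
For $H\in C^1$ this is the weak form of $-\frac1p\operatorname{div}DH(Dw)=h$. Our hypothesis is
$$0<M<\infty,\qquad f\in C([0,M]),\qquad f>0\text{ and }F/f\text{ is convex on }(0,M).\tag{H}$$
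A *solution on $\Omega$* is a function $u\in W^{1,p}_0(\Omega)$ with $0\le u\le M$, $u\not\equiv0$ and $-\Delta_Hu=f(u)$.

**Theorem C.** *Assume (H). Let $u$ be a solution on $\Omega$ such that either*

- *(a) $J(u)\le0$, or*
- *(b) $u$ is a strict local minimiser of $J$, for the $L^1$ distance, among functions in $W^{1,p}_0(\Omega)$ with values in $[0,M]$.*

*Then $\varphi(u)$ is concave. If $f$ is resonant, $u$ is a first eigenfunction. Otherwise $u$ is the largest solution on $\Omega$, and hence the only one satisfying (a) or (b). In that case, moreover,*
$$\varphi\big(u((1-s)x_1+sx_2)\big)\ge(1-s)\,\varphi(u_1(x_1))+s\,\varphi(u_2(x_2))\qquad(x_i\in\Omega_i)\tag{1.3}$$
*for all $s\in(0,1)$ and all solutions $u_1,u_2$ on domains $\Omega_1,\Omega_2$ with $(1-s)\Omega_1+s\Omega_2\subset\Omega$.*

The remaining hypothesis cannot be dropped, even if all the others are kept.

**Theorem D.** *Let $N=p=2$ and $H(\xi)=|\xi|^2$. There are a smooth nonincreasing $f:\mathbb R\to[1,2]$ and a triangle on which the unique minimiser of $J$ has a nonconvex superlevel set. Hypotheses 2 and 4, and both alternatives in 3, hold in this example.*

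**Example.** For $f(t)=\lambda(t^a-t^b)$ with $\lambda>0$ and $0\le a<b$,
$$\frac{F(t)}{f(t)}=\frac t{b+1}+\Big(\frac1{a+1}-\frac1{b+1}\Big)\sum_{j\ge0}t^{1+j(b-a)}$$
is convex on $(0,1)$. So Theorem A applies for all $a,b,p$, whereas hypothesis 2 requires $a\le p-1$. The result appears to be new even for $-\Delta u=\lambda u^2(1-u)$. For large $\lambda$ this equation also has a mountain pass solution, so there is no comparison principle.

### Method

We show that a solution lying above *one* strict subsolution dominates every Minkowski combination of solutions. The proof slides the weights of the combination. At a touching point the two sides have equal values, so no monotonicity of the reaction is needed. The initial subsolution is obtained from an energy barrier.

Several ingredients are borrowed:

- The weighted second variation is Kennington's [Ke].
- Minkowski combinations of solutions are used in [ALL, Sal], and the sliding is a form of Serrin's sweeping principle.
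- Translating to avoid zero gradients is a device from viscosity theory; compare [CGG].
- The Lipschitz bound uses doubling of variables, as in [IL, AC].
- The nonsmooth Picone inequality is from [Mo].
- Theorem D uses the thin-domain idea of [W, Z1].

## 2. Preliminaries

The function $\Phi=H^{1/p}$ is convex, positively $1$-homogeneous, and comparable to $|\cdot|$. Call $H$ *regular* if it is smooth with $D^2H>0$ on $\mathbb R^N\setminus\{0\}$. We use the following known facts.

**(P1)** By the subdifferential calculus, $-\Delta_Hw=h$ holds if and only if there is a *flux* $Z\in L^{p'}$ with $Z\in\frac1p\partial H(Dw)$ a.e. and $\int Z\cdot D\eta=\int h\eta$ for all $\eta\in W_0^{1,p}$. By homogeneity,
$$Z\cdot Dw=H(Dw),\qquad Z\cdot\xi\le\Phi(Dw)^{p-1}\Phi(\xi)\quad\text{for all }\xi.\tag{2.1}$$

**(P2)** If $f\ge0$, a bounded nontrivial $u\geq0$ with $-\Delta_Hu=f(u)$ is positive in $\Omega$ [Mo, Section 3].

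**(P3)** Let $0\le f(t)\le C(1+t^{r-1})$, with $r$ below the Sobolev exponent. A minimiser $u$ of $J$ among nonnegative functions is bounded, and $-\Delta_Hu=f(u)$. Indeed, comparison with $u+\varepsilon(\zeta_+-u)$ shows that $u$ minimises (1.2) with $h=f(u)$, and boundedness is [Mo, Theorem 1.3].

**(P4)** If $H$ is regular and $-\Delta_Hw=h$ with $w,h$ bounded, then $w\in C^{1,\alpha}_{\rm loc}$ [To]. If $h$ is also locally Hölder, Schauder theory gives $w\in C^2$ on $\{Dw\neq0\}$. Where $h\geq0$, the strong minimum principle holds [Tr].

For regular $H$, at a point where $w$ is $C^2$ and $Dw\ne0$, we have $\Delta_Hw=\operatorname{tr}(A(Dw)D^2w)$, with
$$A=\tfrac1pD^2H=(p-1)\Phi^{p-2}D\Phi\otimes D\Phi+\Phi^{p-1}D^2\Phi.\tag{2.2}$$

Approximating $\{H\le1\}$ by smooth bodies of positive curvature, we fix regular $H_n=\Phi_n^p$ with $H_n/H\to1$ uniformly on $\mathbb R^N\setminus\{0\}$. Let $A_n$ be the corresponding matrices.

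Under (H), extend $f$ by $f(M)$ on $(M,\infty)$. Then $\varphi\in C^2(0,\infty)$, and we set $\varphi(0)=\varphi(0+)\in[-\infty,\infty)$. Put $\beta=f/F^{1/p'}$.

**Lemma 2.1.** *Assume (H).*

*(i) The function $tf(t)/F(t)$ is nonincreasing on $(0,M)$.*

*(ii) The function $\Gamma$ defined by $\Gamma(\varphi(t))=1/\beta(t)$, $0<t<M$, is convex. If $\varphi(0)>-\infty$, then $\Gamma(s)\to0$ as $s\downarrow\varphi(0)$.*

*Proof.* Let $k=F/f$. By convexity $k(0+)$ exists in $[0,\infty]$. It is $0$, because $1/k=(\log F)'$ is not integrable at $0$. Hence $k(t)/t$ is nondecreasing, which is (i).

The function $1/\beta=kF^{-1/p}$ is locally Lipschitz, with derivative $(k'-\frac1p)F^{-1/p}$. So $\Gamma'(\varphi(t))=k'(t)-\frac1p$ a.e., and $\Gamma$ is convex. In particular $1/\beta$ has a limit in $[0,\infty]$ at $0$. If this limit is not zero, then $(F^{1/p})'=\beta/p$ is bounded near $0$. Then $F^{1/p}\le Ct$ there, and $\varphi(0)=-\infty$. ∎

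The next lemma approximates any given solution. It needs no uniqueness.

**Lemma 2.2.** *Let $U$ be a domain and $-\Delta_Hw=h$ in $U$, with $w,h$ bounded and nonnegative. Then $w$ is Lipschitz on $\overline U$ and vanishes on $\partial U$.*

*If $h\in C(\overline U)$, there are equi-Lipschitz functions $w_n\ge0$ and functions $h_n\in C(\overline U)$ such that $-\Delta_{H_n}w_n=h_n$, and $w_n\to w$, $h_n\to h$ uniformly. Each $w_n$ is $C^1$ in $U$ and $C^2$ on $\{Dw_n\ne0\}$.*

*Proof.* Let $L=\|h+w\|_\infty+1$. Choose smooth $g_n$ with $0\le g_n\le L$ and $g_n\to h+w$ in $L^2(U)$. Let $w_n$ minimise
$$\int_U\frac1pH_n(D\zeta)+\frac12(\zeta-g_n)^2\qquad\text{on }W^{1,p}_0\cap L^2.$$
Truncation gives $0\le w_n\le L$. Thus $-\Delta_{H_n}w_n=h_n:=g_n-w_n$ with $|h_n|\le L$, and (P4) gives the interior regularity.

Let $d(x)=\max\{\xi\cdot x:\Phi_n(\xi)\le1\}$. For $x\neq0$ we have the duality identities $\Phi_n(Dd(x))=1$ and $D\Phi_n(Dd(x))=x/d(x)$. Fix $R$, independent of $n$, with $d(x-y)<R$ on $\overline U\times\overline U$. Define $\omega$ on $[0,R)$ by $\omega(0)=0$ and $\omega'(t)=(L(R-t))^{1/(p-1)}$. We claim that
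$$w_n(x)-w_n(y)\le\omega(d(x-y))\qquad(x,y\in\overline U).\tag{2.3}$$

For $y\in\partial U$, choose $\nu$ with $\Phi_n(\nu)=1$ and $\nu\cdot(x-y)>0$ in $U$. The function $b(x)=\omega(\nu\cdot(x-y))\ge0$ satisfies $-\Delta_{H_n}b=L$ classically. By comparison, $0\le w_n(x)\le b(x)\le\omega(d(x-y))$. So $w_n$ extends continuously by zero to $\partial U$, and (2.3) holds if $x$ or $y$ lies on $\partial U$.

If (2.3) fails, the difference of its two sides has a positive maximum at interior points $x\ne y$. There
$$Dw_n(x)=Dw_n(y)=\xi:=\omega'\,Dd(x-y)\neq0.$$
Put $e=(x-y)/d(x-y)$ and $X=D^2w_n(x)-D^2w_n(y)$. Translating both points gives $X\le0$. The variation $(x+te,y-te)$ gives $Xe\cdot e\le4\omega''$. By (2.2), $A_n(\xi)\ge(p-1)(\omega')^{p-2}e\otimes e$. Therefore
$$-2L\le h_n(y)-h_n(x)=\operatorname{tr}(A_n(\xi)X)\le4(p-1)(\omega')^{p-2}\omega''=-4L,$$
a contradiction. So (2.3) holds, and the $w_n$ are equi-Lipschitz.

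By lower semicontinuity, every uniform cluster point of $(w_n)$ minimises
$$\int_U\frac1pH(D\zeta)+\frac12(\zeta-h-w)^2=\int_U\Big(\frac1pH(D\zeta)-h\zeta\Big)+\frac12\int_U(\zeta-w)^2+\text{const}.$$
The only minimiser is $w$. Hence $w_n\to w$ uniformly, and $w$ is Lipschitz. If $h\in C(\overline U)$, we can now choose $g_n\to h+w$ uniformly, and then $h_n\to h$ uniformly. ∎

Finally, let $v_n=\varphi(w_n)$. Where $w_n>0$ and $Dw_n\ne0$, homogeneity gives $DH_n(Dw_n)=F(w_n)^{1/p'}DH_n(Dv_n)$. Taking the divergence,
$$-\operatorname{tr}\big(A_n(Dv_n)D^2v_n\big)=\frac{h_n+f(w_n)H_n(Dv_n)/p'}{F(w_n)^{1/p'}}.\tag{2.4}$$

## 3. Combinations of strict subsolutions cannot touch a solution

Assume (H) in this section and the next. A *strict subsolution* on a domain $U$ is a function $w\in W_0^{1,p}(U)$ with $0\le w\le M$, $w\not\equiv0$ and
$$-\Delta_Hw=h\in C(\overline U),\qquad 0\le h\le\mu f(w)\quad\text{for some constant }\mu\in(0,1).$$

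**Lemma 3.1.** *Let $u$ be a solution on $\Omega$. Let $w_0,\dots,w_k$ ($k\ge0$) be strict subsolutions on $U_0,\dots,U_k$, with $\max w_0<M$. Let $\theta_i>0$ satisfy $\sum\theta_i=1$ and $K:=\sum\theta_i\overline{U_i}\subset\Omega$. Then the maximum over $\prod\overline{U_i}$ of*
$$\Psi(x_0,\dots,x_k)=\sum\theta_i\varphi(w_i(x_i))-\varphi\Big(u\big(\textstyle\sum\theta_ix_i\big)\Big)$$
*is not zero.*

*Proof.* The function $e^\Psi$ is continuous and not identically zero, so the maximum exists and is finite. Suppose it is zero. At any maximiser, the values $t_i=w_i(x_i)$ and $t=u(\sum\theta_ix_i)$ satisfy
$$\varphi(t)=\sum\theta_i\varphi(t_i),\qquad0<t<M,\qquad f(t)>0.\tag{3.1}$$
Here we used (P2) and $t_0<M$.

Let $u_n$ and $w_{i,n}$ be the approximations from Lemma 2.2, and let $h_n=-\Delta_{H_n}u_n$. Put $v_n=\varphi(u_n)$ and $v_{i,n}=\varphi(w_{i,n})$. For large $n$, the $v_n$ are $C^1$ and equi-Lipschitz on a fixed neighbourhood of $K$. For small $y\in\mathbb R^N$ define
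$$\Psi_n(x,y)=\sum\theta_iv_{i,n}(x_i)-v_n\Big(y+\sum\theta_ix_i\Big),\qquad m_n(y)=\max_x\Psi_n(x,y).$$
If $y_n\to0$, then $e^{\Psi_n(\cdot,y_n)}\to e^\Psi$ uniformly. Consequently, cluster points of maximisers of $\Psi_n(\cdot,y_n)$ are maximisers of $\Psi$.

*Step 1: maximisers with nonzero gradient.* Let $\bar z_n=\sum\theta_i\bar x_i^n$, where $\bar x^n$ maximises $\Psi_n(\cdot,0)$. By (3.1) and $h_n\to f(u)$, we have $h_n(\bar z_n)>0$ for large $n$.

If $m_n$ were constant near $0$, then $v_n(\bar z_n+y)\ge v_n(\bar z_n)$ for small $y$. The strong minimum principle would make $u_n$ constant near $\bar z_n$, contradicting $h_n(\bar z_n)>0$. So the Lipschitz function $m_n$ has a nonzero derivative at some $y_n$ with $|y_n|<1/n$.

Let $x^n$ maximise $\Psi_n(\cdot,y_n)$, and put $z_n=y_n+\sum\theta_ix^n_i$. Since $\Psi_n(x^n,\cdot)$ touches $m_n$ from below at $y_n$,
$$\xi_n:=Dv_n(z_n)=-Dm_n(y_n)\ne0.$$
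The $\xi_n$ are bounded. Along a subsequence, $H_n(\xi_n)/p'\to Q\in[0,\infty)$ and $x^n$ tends to a maximiser $x$ of $\Psi$. Let $t_i,t$ be its values, as in (3.1).

*Step 2: the second variation.* Let $I=\{i:t_i>0\}$. By (3.1), $I$ is nonempty, and it contains every index if $\varphi(0)=-\infty$. For $i\in I$ and large $n$, the point $x_i^n$ lies in $U_i$ and $Dv_{i,n}(x_i^n)=\xi_n\neq0$. Hence $v_{i,n}$ is $C^2$ near $x_i^n$, and $v_n$ is $C^2$ near $z_n$.

Choose $c_i\ge0$ for $i\in I$, and put $c=\sum_I\theta_ic_i$. For a small vector $e$, move each $x^n_i$ with $i\in I$ to $x_i^n+c_ie$, keeping the other points fixed. Maximality gives
$$\sum_I\theta_ic_i^2D^2v_{i,n}(x_i^n)\le c^2D^2v_n(z_n).$$
Take the trace against $A_n(\xi_n)$, use (2.4), and let $n\to\infty$. With $\mu<1$ a common constant for the $w_i$, we obtain
$$c^2\beta(t)\le\kappa\sum_I\theta_ic_i^2\beta(t_i),\qquad\kappa=\frac{\mu+Q}{1+Q}<1.\tag{3.2}$$

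Taking only one $c_i$ nonzero shows that $\beta(t_i)>0$ for each $i\in I$. We may therefore choose $c_i=1/\beta(t_i)$, and (3.2) becomes $c\le\kappa/\beta(t)$.

Extend $\Gamma$ continuously to $\varphi(M)$ if $f(M)>0$, and to $\varphi(0)$ if that value is finite. By Lemma 2.1(ii) the extension is convex, and the indices outside $I$ contribute zero. So (3.1) gives
$$\frac1{\beta(t)}=\Gamma\Big(\sum\theta_i\varphi(t_i)\Big)\le\sum_I\frac{\theta_i}{\beta(t_i)}=c\le\frac\kappa{\beta(t)},$$
a contradiction. ∎

## 4. Sliding and energy barriers

**Proposition 4.1.** *Let $u$ be a solution on $\Omega$. Suppose there is a strict subsolution $w_0$ on a domain $U_0\Subset\Omega$ with $w_0\le u$ and $\max w_0<M$. Then (1.3) holds. In particular, $\varphi(u)$ is concave and $u$ is the largest solution on $\Omega$.*

*Proof.* Lemma 3.1 with $k=0$ gives $\delta>0$ such that
$$\varphi(w_0)\le\varphi(u)-\delta\quad\text{on }\overline{U_0}.\tag{4.1}$$

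Let $s,u_i,\Omega_i$ be as in (1.3), and fix $\theta_*\in(0,1)$. For all $\tau>1$ close enough to $1$, the sets
$$(1-\theta)\overline{U_0}+\theta(1-s)\,\tau\overline{\Omega_1}+\theta s\,\tau\overline{\Omega_2},\qquad0\le\theta\le\theta_*,$$
lie in one compact subset of $\Omega$, because this is true for $\tau=1$. For $i=1,2$, the function $w_i=u_i(\cdot/\tau)$ satisfies $-\Delta_Hw_i=\tau^{-p}f(w_i)$. It is thus a strict subsolution on $\tau\Omega_i$.

Let $\Psi_\theta$ be the function of Lemma 3.1 for $w_0,w_1,w_2$ with weights $1-\theta$, $\theta(1-s)$, $\theta s$. Since $e^{\Psi_\theta(x)}$ is jointly continuous for $\theta\in(0,\theta_*]$, the map $\theta\mapsto\max\Psi_\theta$ is continuous there. By Lemma 3.1 it never vanishes.

By (4.1),
$$\Psi_\theta(x)\le(1-\theta)\big(\varphi(u(x_0))-\delta\big)+\theta\varphi(M)-\varphi(u(z)),$$
where $z$ is the weighted mean of the $x_i$, so that $|z-x_0|\le C\theta$. The right side tends to $-\delta$ uniformly as $\theta\downarrow0$. Hence $\max\Psi_\theta<0$ on all of $(0,\theta_*]$.

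Fix $x_0$ with $w_0(x_0)>0$, and fix $x_i\in\Omega_i$ for $i=1,2$. In the inequality $\Psi_{\theta_*}(x_0,\tau x_1,\tau x_2)<0$, let $\tau\downarrow1$ and then $\theta_*\uparrow1$. This gives (1.3).

The choice $u_1=u_2=u$ gives concavity. Taking $u_1=u_2$ to be any solution on $\Omega$, with $x_1=x_2$, gives maximality. ∎

For a solution $u$, let $\mathcal K=\{w\in W_0^{1,p}(\Omega):0\le w\le u\}$. We say that $u$ *has a barrier* if there is $\alpha\in(0,\int u)$ such that
$$J(w)>J(u)\qquad\text{for all }w\in\mathcal K\text{ with }\textstyle\int w=\alpha.\tag{4.2}$$
Since $J(w)\ge-\|f\|_\infty\int w$, every solution with $J(u)<0$ has a barrier.

**Proposition 4.2.** *A solution with a barrier satisfies the hypothesis of Proposition 4.1.*

*Proof.* For large $j$ define
$$f_j(t)=\min\big\{(f(t)-1/j)_+,\ j(M-1/j-t)_+\big\},$$
and let $J_j$ be the corresponding functional. The primitives of $f_j$ converge to $F$ uniformly on $[0,M]$, so $J_j\to J$ uniformly on $\mathcal K$.

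Choose domains $U_j\Subset\Omega$ containing $\{u\ge1/j\}$, and put $\mathcal K_j=\mathcal K\cap W_0^{1,p}(U_j)$. Let $w_j$ minimise $J_j$ on $\{w\in\mathcal K_j:\int w\ge\alpha\}$. For large $j$ the function $(u-1/j)_+$ is admissible, so $\limsup J(w_j)\le J(u)$. In particular $(w_j)$ is bounded in $W_0^{1,p}(\Omega)$.

If $\int w_j=\alpha$ for infinitely many $j$, a weak limit would violate (4.2). Hence we may fix $j>1/M$ such that $w:=w_j$ has $\int w>\alpha$.

Put $E(\zeta)=\int_{U_j}\frac1pH(D\zeta)-f_j(w)\zeta$. For $\zeta\in\mathcal K_j$ and small $\varepsilon>0$, the function $w+\varepsilon(\zeta-w)$ is admissible. Using the convexity of $H$ and letting $\varepsilon\downarrow0$ gives
$$E(\zeta)\ge E(w)\qquad(\zeta\in\mathcal K_j).\tag{4.3}$$

We now remove the obstacles. Let $\eta\in C_c^\infty(U_j)$ and $\zeta=w+\varepsilon\eta$. On $\{\zeta>u\}$ we have $0\le u-w\le\varepsilon\|\eta\|_\infty$. For small $\varepsilon$, uniform continuity of $f$ gives $f_j(w)\le f(u)$ on this set. Therefore
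$$E(\zeta_+)-E(\min\{\zeta_+,u\})\ge\int_{\{\zeta>u\}}\frac1p\big(H(D\zeta)-H(Du)\big)-f(u)(\zeta-u)\ge0.$$
The last inequality compares $u$ with $\max\{u,\zeta\}$ in (1.2). Also $E(\zeta)\ge E(\zeta_+)$, since $f_j\ge0$. With (4.3), this gives $E(w+\varepsilon\eta)\ge E(w)$ for small $\varepsilon>0$. By convexity and density, $-\Delta_Hw=f_j(w)$ in $U_j$.

By Lemma 2.2, $f_j(w)$ is continuous on $\overline{U_j}$. Since $f$ is bounded, $f_j\le\mu f$ for some $\mu<1$. Testing the equation with $(w-M+1/j)_+$ gives $w\le M-1/j$. So $w$ is the required strict subsolution. ∎

## 5. The first eigenvalue: proof of Theorem B

First eigenfunctions are the nontrivial nonnegative minimisers of $J$ for $f(t)=\lambda_1t^{p-1}$. By (P2), (P3) and Lemma 2.2, they are positive and Lipschitz, and they solve $-\Delta_Hu=\lambda_1u^{p-1}$.

**Lemma 5.1.** *Let $u>0$ be bounded and satisfy $-\Delta_Hu=\lambda u^{p-1}$ in $\Omega$, with $\lambda>0$ and flux $Z$. Then $\lambda=\lambda_1$. For any first eigenfunction $w$, the ratio $\rho=w/u$ satisfies*
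$$Z\cdot D\rho=0,\qquad u\,|D\rho|\le C\rho\,|Du|\qquad\text{a.e.}\tag{5.1}$$

*Proof.* Testing with $u$ gives $\lambda\ge\lambda_1$. For $\varepsilon\ge0$ put $\rho_\varepsilon=w/(u+\varepsilon)$ and
$$R_\varepsilon=H(Dw)-p\rho_\varepsilon^{p-1}Z\cdot Dw+(p-1)\rho_\varepsilon^pH(Du).$$
By (2.1) and Young's inequality, $R_\varepsilon\ge0$. For $\varepsilon>0$, testing with $w^p/(u+\varepsilon)^{p-1}$ gives
$$\int R_\varepsilon=\lambda_1\int w^p-\lambda\int w^p\Big(\frac u{u+\varepsilon}\Big)^{p-1}.$$
By Fatou's lemma, $\int R_0\le(\lambda_1-\lambda)\int w^p$. Thus $\lambda=\lambda_1$ and $R_0=0$ a.e.

Equality in Young's inequality and in (2.1) gives $\Phi(Dw)=\rho\,\Phi(Du)$ and $Z\cdot Dw=\rho H(Du)$. Since $uD\rho=Dw-\rho Du$, (5.1) follows. ∎

*Step 1: one first eigenfunction is log-concave.* For $1<q<p$ and $f(t)=t^{q-1}$, the functional $J$ has a nonnegative minimiser of negative energy. It is bounded by (P3), and $F/f=t/q$. By Propositions 4.1 and 4.2, its power with exponent $1-q/p$ is concave, so it is log-concave.

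Normalise this minimiser to $u_q$ with $\|u_q\|_q=1$. Optimising $J$ over positive multiples shows that $u_q$ minimises $\int H(Dw)$ among $w\ge0$ with $\|w\|_q=1$. Hence $\limsup_{q\uparrow p}\int H(Du_q)\le\lambda_1$.

Along a sequence $q\uparrow p$, the $u_q$ converge to some $u$ weakly in $W^{1,p}_0$, strongly in $L^p$, and a.e. Hölder's inequality gives $\|u\|_p\ge1$, and $\int H(Du)\le\lambda_1$. So $u$ is a first eigenfunction. The inequality $u(\frac{x+y}2)^2\ge u(x)u(y)$ holds for a.e. $(x,y)$, and hence everywhere by continuity.

Now let $w$ be any first eigenfunction, and put $\rho=w/u$ and $m=\max u$. The function $\rho$ is locally Lipschitz in $\Omega$.

*Step 2: $\rho$ is constant on $\{u=m\}$.* For $0<\varepsilon<m/2$, the set $K_\varepsilon=\{u>m-\varepsilon\}$ is convex. Test the equation with $(u-m+\varepsilon)_+$ and use (5.1):
$$\int_{K_\varepsilon}|D\rho|^p\le C\int_{K_\varepsilon}H(Du)\le C\varepsilon|K_\varepsilon|.$$
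Here and below $C$ is independent of $\varepsilon$. For a.e. $x,y\in K_\varepsilon$,
$$|\rho(x)-\rho(y)|^p\le(\operatorname{diam}\Omega)^p\int_0^1|D\rho(tx+(1-t)y)|^p\,dt.$$
Integrate in $x$ and $y$, changing variables in $x$ when $t\ge\frac12$ and in $y$ otherwise. This gives
$$\iint_{K_\varepsilon\times K_\varepsilon}|\rho(x)-\rho(y)|^p\le C\varepsilon|K_\varepsilon|^2.$$

Let $u(x_1)=u(x_2)=m$ and $0<\delta<1$. The set $x_i+\delta(K_\varepsilon-x_i)$ lies in $K_\varepsilon$, has measure $\delta^N|K_\varepsilon|$, and lies within distance $\delta\operatorname{diam}\Omega$ of $x_i$. Averaging over the product of these two sets yields
$$|\rho(x_1)-\rho(x_2)|\le C\delta+C(\varepsilon\delta^{-2N})^{1/p}.$$
Let $\varepsilon\downarrow0$ and then $\delta\downarrow0$. Thus $\rho$ has a constant value $\bar\rho$ on $\{u=m\}$.

*Step 3: $\rho\equiv\bar\rho$.* Otherwise $\chi=(|\rho-\bar\rho|-\delta)_+$ is not identically zero for some $\delta>0$. It vanishes near $\{u=m\}$, so $m':=\sup_{\{\chi>0\}}u$ lies in $(0,m)$.

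For $0<\varepsilon<m'/2$, the set $G=\{\chi>0,\ u>m'-\varepsilon\}$ is open and nonempty. Test the equation with the compactly supported Lipschitz function $\chi\,(u-m'+\varepsilon)_+$. Since $Z\cdot D\chi=0$ by (5.1),
$$\int_G\chi H(Du)\le\lambda_1m^{p-1}\varepsilon\int_G\chi.\tag{5.2}$$
On the other hand, concavity of $\log u$ gives, a.e. in $G$,
$$|Du|\ge\frac{u\log(m/u)}{\operatorname{diam}\Omega}\ge\frac{m'\log(m/m')}{2\operatorname{diam}\Omega}>0.$$
This contradicts (5.2) for small $\varepsilon$. Hence $w=\bar\rho u$. ∎

## 6. Proofs of Theorems C and A

**Proof of Theorem C.** By Lemma 2.1(i), the limit $q_0=\lim_{t\downarrow0}tf(t)/F(t)\in(0,\infty]$ exists, and $tf\le q_0F$ on $(0,M]$.

*Suppose $f$ is resonant.* Then $q_0=p$, so $F/t^p$ is nonincreasing and $tf\le pF\le\lambda_1t^p$. Therefore
$$\lambda_1\int u^p\le\int H(Du)=\int uf(u)\le\lambda_1\int u^p.$$
So $u$ is a first eigenfunction, and $f(t)=\lambda_1t^{p-1}$ on its range. On that range $\varphi$ is an increasing affine function of $\log t$, and Theorem B applies.

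*Suppose $f$ is not resonant.* By Propositions 4.1 and 4.2, it suffices to find a barrier. In case (b), take $\alpha$ close to $\int u$, noting that $\|u-w\|_1=\int u-\int w$ on $\mathcal K$. The case $J(u)<0$ was noted after (4.2). It remains to treat $J(u)=0$.

If $q_0\le p$, the integrand in
$$0=pJ(u)=\int\big(uf(u)-pF(u)\big)$$
is nonpositive, so it vanishes. Then $f(t)=\lambda t^{p-1}$ on $(0,\max u]$ for some $\lambda>0$. Lemma 5.1 gives $\lambda=\lambda_1$, which is excluded.

Hence $q_0>p$. Choose $r\in(p,q_0)$ below the Sobolev exponent. Then $F/t^r$ is nondecreasing near $0$, so $F\le Ct^r$ on $[0,M]$. For $w\in\mathcal K$ with $\int w=\alpha$,
$$J(w)\ge c\|w\|_r^p-C\|w\|_r^r,\qquad 0<\|w\|_r^r\le M^{r-1}\alpha.$$
Thus $J(w)>0=J(u)$ when $\alpha$ is small. ∎

**Proof of Theorem A.** If $M_f<\infty$, comparison with $\min\{u,M_f\}$ gives $u\le M_f$. The same truncation shows that $u$ remains a minimiser when $f$ is replaced by $f_+$. So (P3) applies.

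If $M_f=\infty$, Lemma 2.1(i) shows that $tf/F$ decreases to a limit $q_\infty$ as $t\to\infty$. If $q_\infty>p$, then $F\ge ct^{q_\infty}$ for large $t$, and $J$ is unbounded below. Hence $q_\infty\le p$. Then $f\le C_r(1+t^{r-1})$ for every $r>p$, and again (P3) applies.

In both cases $u$ is bounded, $-\Delta_Hu=f(u)$, and $J(u)\le J(0)=0$. Take a finite $M\le M_f$ that bounds $u$ and, for the uniqueness statement, any second given minimiser. The conclusions follow from Lemma 2.2, (P2) and Theorem C. ∎

**Remark.** For the Laplacian with $f\in C^1([0,M])$, every strictly stable solution satisfies (b). Indeed, if $-\Delta-f'(u)$ has positive first eigenvalue, Taylor's formula gives
$$J(w)-J(u)\ge c\|D(w-u)\|_2^2-C\|w-u\|_r^r$$
for a subcritical $r>2$. Since $\|w-u\|_r^r\le M^{r-1}\|w-u\|_1$, the right side is positive for $w\neq u$ close to $u$ in $L^1$. So under (H) strictly stable solutions have convex superlevel sets. By [Z1] this fails for $f(t)=e^t$, where $F/f=1-e^{-t}$ is concave.

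## 7. Proof of Theorem D

*One-dimensional profiles.* Let $f_0=2$ on $(-\infty,1]$ and $f_0=1$ on $(1,\infty)$. For $1\le\ell\le2$ put $b=\ell-1/\ell$, $P=\ell+1/\ell$, and
$$V_\ell(y)=\begin{cases}1+\frac12(b^2-y^2),&|y|\le b,\\ P(\ell-|y|)-(\ell-|y|)^2,&b\le|y|\le\ell.\end{cases}$$
Then $V_\ell\in C^{1,1}$, $V_\ell(\pm\ell)=0$, and $-V_\ell''=f_0(V_\ell)$ a.e. Moreover $\{V_\ell>\frac34\}=\{|y|<Y(\ell)\}$, where
$$Y(\ell)=\ell-\tfrac12\big(P-\sqrt{P^2-3}\big),\qquad Y'(\ell)=1+\tfrac12\Big(\frac P{\sqrt{P^2-3}}-1\Big)\Big(1-\frac1{\ell^2}\Big).$$
Since $Y'(1)=1$ and $Y'>1$ on $(1,2)$, the function $Y$ is not concave on $(1,2)$. We can therefore choose points $(\ell_1,y_1)$ and $(\ell_2,y_2)$ with $1<\ell_i<2$ and $0<y_i<Y(\ell_i)$, whose midpoint $(\ell_0,y_0)$ has $y_0>Y(\ell_0)$. For some $\delta>0$,
$$V_{\ell_1}(y_1)>\tfrac34,\qquad V_{\ell_2}(y_2)>\tfrac34,\qquad V_{\ell_0}(y_0)+\delta<\tfrac34.\tag{7.1}$$

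*The reaction.* Choose $f$ smooth and nonincreasing, with $f=2$ on $(-\infty,1]$ and $f=1$ on $[1+\delta,\infty)$. Then $f(t+\delta)\le f_0(t)\le f(t)$. The function $F$ is concave and $f(t)/t$ is strictly decreasing for $t>0$, which gives the hypotheses listed in the theorem. Also $J$ is strictly convex, and the weak comparison principle holds for $-\Delta u=f(u)$.

*The domain.* Let $u_\varepsilon$ be the minimiser on the triangle $T_\varepsilon=\{(x,y):|y|<\varepsilon x<3\}$. By comparison, $0\le u_\varepsilon\le9-y^2$. Fix $\ell$ and $\sigma>0$ with $[\ell-\sigma,\ell+\sigma]\subset(1,2)$, and let $S=\{|\varepsilon x-\ell|<\sigma\}$. The function
$$B(x,y)=18\cos(y/3)\,\frac{\cosh((x-\ell/\varepsilon)/3)}{\cosh(\sigma/(3\varepsilon))}$$
is harmonic. For $|y|\le3$ it is positive, and it exceeds $9$ on $\partial S$. Comparison gives
$$u_\varepsilon\le V_{\ell+\sigma}+\delta+B\ \text{ in }S\cap T_\varepsilon,\qquad u_\varepsilon\ge V_{\ell-\sigma}-B\ \text{ in }S\cap\{|y|<\ell-\sigma\}.$$
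Set $x=\ell/\varepsilon$, let $\varepsilon\downarrow0$, and then let $\sigma\downarrow0$. For $|y|<\ell$ we obtain
$$V_\ell(y)\le\liminf_{\varepsilon\downarrow0}u_\varepsilon(\ell/\varepsilon,y)\le\limsup_{\varepsilon\downarrow0}u_\varepsilon(\ell/\varepsilon,y)\le V_\ell(y)+\delta.$$
By (7.1), for small $\varepsilon$ the set $\{u_\varepsilon>\frac34\}$ contains $(\ell_1/\varepsilon,y_1)$ and $(\ell_2/\varepsilon,y_2)$ but not their midpoint. ∎
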